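# Competitive Equilibrium with Generic Preferences: Beyond Generic Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

A Fisher market with indivisible goods may have no competitive equilibrium. Babaioff, Nisan and Talgam-Cohen proposed restoring existence by perturbing the budgets, and asked why equilibria are so common in practice. We show that for additive preferences and small items, slight noise in the *values* suffices, and the budgets need not move.

Take any number of agents with arbitrary budgets and values, and perturb each value by Gaussian noise of relative size $\sigma$. If each item is worth at most about a $\sigma$ fraction of an agent's fair share, then with high probability an exact equilibrium exists and can be found in polynomial time. The bound on item size is optimal up to logarithmic factors.

For $n$ agents with independent uniform values, we show that the number of items needed to guarantee an equilibrium from equal incomes is $n^2$, up to logarithmic factors. In the range where we prove that equal incomes fail, arbitrarily small changes to the budgets restore existence once there are order $n\log n$ items.

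## 1 Introduction

We study when a market with indivisible goods and artificial currency has an exact competitive equilibrium, in which every agent receives a best bundle within her budget and every item is allocated. Our goal is an existence theorem that covers any number of agents and any budgets.

**Motivation 1: Equilibrium existence.** Two agents with equal budgets and an odd number of identical items have no equilibrium, however many items there are. Building on Budish [2011], Babaioff, Nisan and Talgam-Cohen [2019] asked whether such failures disappear under *generic* budgets. They proved that they do for a few items, for two agents with leveled preferences, and for lexicographic preferences. Their companion paper [2021] covers two additive agents with almost equal budgets or identical values.

The approach fails in general. Segal-Halevi [2020] found four additive agents and four items with no equilibrium on a set of budgets of positive measure. Yet Babaioff et al. found an equilibrium in every simulated and real market they tried, and their 2019 paper closes by asking for an explanation.

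The example with identical items is degenerate in its values as well as in its budgets. *We show that when items are small, removing the degeneracy in the values is enough.*

**Motivation 2: Fairness under different entitlements.** Budgets represent entitlements, and an equilibrium gives each agent the maximin guarantees corresponding to her budget [Babaioff et al., 2021]. A competitive equilibrium from equal incomes (CEEI) is envy-free and Pareto optimal, and is the most demanding criterion on the fairness scale of Bouveret and Lemaître [2016].

For envy-freeness, it is well understood how many random items are needed. To our knowledge, no such result was known for competitive equilibrium. *We obtain its guarantees for the given entitlements, without perturbing them.*

### 1.1 Our model

There are $n\ge2$ agents and a set $M$ of $m$ items. Agent $i$ has a budget $b_i>0$ and additive values $v_i(S)=\sum_{j\in S}v_{ij}$, with $v_{ij}\ge0$. Unless stated otherwise, $\sum_i b_i=1$. Write $b_{\min}=\min_i b_i$.

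**Definition 1.1 (CE).** A *competitive equilibrium* is a partition $(X_1,\dots,X_n)$ of $M$ together with nonnegative item prices $p$ such that, for every agent $i$, we have $p(X_i)\le b_i$, and $p(S)>b_i$ whenever $v_i(S)>v_i(X_i)$.

Suppose that every agent values some item. Let $u_i$ be agent $i$'s equilibrium utility when the items are made divisible.

**Definition 1.2 (Thick market).** Such a market is *$\eta$-thick* if $v_{ij}\le\eta u_i$ for all $i$ and $j$.

Since $u_i\ge b_iv_i(M)$, it suffices that no item is worth more than an $\eta$ fraction of an agent's proportional share. Thickness alone does not give existence, as the example with identical items shows.

### 1.2 Our results

**Smoothed markets.** Our main result uses smoothed analysis [Spielman and Teng, 2004]. An adversary chooses the budgets and base values $a_{ij}\ge0$. The actual values are $v_{ij}=a_{ij}e^{\sigma G_{ij}}$, where $0<\sigma\le1$ and the $G_{ij}$ are independent standard Gaussians.

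**Theorem (Informal).** *There is an absolute constant $c>0$ such that, for*
$$\eta=\frac{c\,\sigma}{\sqrt{\ln(1/b_{\min})}\;\ln(n/\delta)},$$
*the probability that the market is $\eta$-thick and has no CE is at most $\delta$.*

For comparable budgets, $\eta$ depends on the number of agents only logarithmically. The equilibrium uses exactly the given budgets and is computed in polynomial time. The dependence on $\sigma$ is optimal up to logarithmic factors. The result follows from a theorem for a general class of independent value distributions (Theorem 3.2).

The proof starts from the divisible equilibrium, in which every item goes to a highest bidder. After rounding, an agent's spending may be off by one item. We correct this by pricing her items between her own bid and the best rival bid, which works if she wins enough items by a clear margin.

The difficulty is that the equilibrium bids depend on all the noise, and equilibrium itself creates ties. We show that deleting a few items barely moves the bids. This lets us treat the noise on those items as fresh, and bound high moments of the amount spent on near-ties.

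**Uniform values.** We then consider the standard model of independent uniform values. This model shows where perturbing budgets is useful.

**Theorem (Informal).** *Let the values be independent and uniform on $[0,1]$, and let $C$ be a large constant. With high probability:*

1. *If $m\ge Cn^2\ln n$, a CEEI exists.*
2. *If $n\le m\le n^2/(C\ln^3 n)$ and $m\bmod n\in[n/4,3n/4]$, no CEEI exists.*
3. *In the range of part 2, if also $m\ge Cn\ln n$, a CE exists for suitable budgets arbitrarily close to equal.*

Envy-free and Pareto optimal allocations already exist at $m=O(n\log n)$ [Dickerson et al., 2014]. Part 2 shows that CEEI needs almost $n$ times as many items. Part 3 is an average-case positive answer, in this range, to the question of Babaioff et al. [2021] about almost equal budgets for more than two additive agents.

### 1.3 Additional related work

The closest existence theorem is that of Barman and Krishnamurthy [2019]. They obtain an integral equilibrium after changing each budget by at most the largest item price. We use their rounding idea and then remove the change in budgets. Pricing between the top two bids extends an observation of Babaioff et al. [2021], that combinations of two agents' values can serve as equilibrium prices. In the worst case, deciding whether a CEEI exists is NP-hard [Brânzei et al., 2015].

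For random values, Manurangsi and Suksompong [2020, 2021] place the threshold for envy-freeness at order $n\log n/\log\log n$. Bai and Gölz [2022] obtain envy-free and Pareto optimal allocations for agent-specific distributions, using multipliers that play the role of our weights. Bai et al. [2022] study envy-freeness, and proportionality with Pareto optimality, in a different smoothed model. These results do not give a CE at prescribed budgets.

Our conditioning argument is in the spirit of the isolation lemma [Mulmuley et al., 1987] and of winner gaps [Beier and Vöcking, 2006]. The construction for almost equal budgets starts from a common base price, as does the theorem on leveled preferences in Babaioff et al. [2019]. It also uses an expansion argument familiar from random assignment problems [Frieze and Sorkin, 2007].

### 1.4 Organization

Section 2 collects facts about divisible markets. Section 3 proves the general existence theorem. Section 4 applies it to Gaussian noise, and Section 5 treats uniform values.

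## 2 Preliminaries

We use the following form of the divisible equilibrium [Eisenberg and Gale, 1959]. If every agent values some item, there are *weights* $w_i>0$ and a fractional allocation with these properties:

- Agent $i$'s *bid* for item $j$ is $w_iv_{ij}$, and the item's price is $q_j=\max_i w_iv_{ij}$.
- Each item of positive price is fully allocated among its highest bidders.
- Each agent $i$ spends exactly $b_i$.

The weights are unique, and $u_i=b_i/w_i$. The equilibrium can be computed in strongly polynomial time, and the graph joining agents to the items they spend on can be taken to be a forest [Orlin, 2010; Barman and Krishnamurthy, 2019].

Since $w_iv_i(M)\le\sum_jq_j=1$, we have $u_i\ge b_iv_i(M)$. A market is $\eta$-thick exactly when every bid of every agent $i$ is at most $\eta b_i$.

**Claim 2.1 (Rounding).** *An $\eta$-thick market has an allocation $X$ that gives every item to a highest bidder and satisfies $|q(X_i)-b_i|\le\eta b_i$ for every $i$.*

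*Proof.* Allocate items of price zero arbitrarily. Root each tree of the spending forest at an agent, and process the agents from the root down.

When we reach agent $i$, it has already been decided whether she receives her parent item. Give her all her child items that are leaves. Her bundle now costs at most $(1+\eta)b_i$. With all her remaining child items it would cost at least $(1-\eta)b_i$, and each of them costs at most $\eta b_i$. So some subset of them brings her into the required range. Give each child item that she does not take to one of that item's children. ∎

**Lemma 2.2 (Stability).** *Let $T$ be a set of $t$ items such that every agent values some item outside $T$. Let $w$ and $w'$ be the equilibrium weights for $M$ and $M\setminus T$. Then $w\le w'$ coordinatewise. If also $w_lv_{lj}\le\theta b_l$ for all agents $l$ and all $j\in T$, where $t\theta<1$, then $w'\le w/(1-t\theta)$.*

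*Proof.* Let $R=\max_l w_l/w'_l$, let $S$ be the set of agents attaining this maximum, and let $b(S)$ be their total budget. Consider an item on which $S$ spends under $w'$. Passing to $w$ multiplies the bids of $S$ by $R$ and all other bids by smaller factors. So the item's price is multiplied by $R$, and $S$ buys all of it. Hence $b(S)\ge R\,b(S)$, which gives $R\le1$.

For the second statement, let $R=\max_l w'_l/w_l$ and let $S$ be the set attaining it. Under $w$, the set $S$ spends at most $t\theta\,b(S)$ on $T$. The other items on which it spends therefore cost at least $(1-t\theta)b(S)$. As before, under $w'$ the set $S$ buys these items entirely, at $R$ times their price. Hence $R(1-t\theta)\le1$. ∎

## 3 Smooth preferences

We first give a deterministic condition for existence. Let $s_{ij}=\max_{l\ne i}w_lv_{lj}$ be the best *rival bid* that agent $i$ faces on item $j$. For a given $\eta$, call $j$ *contested for $i$* if
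$$s_{ij}\le w_iv_{ij}<e^{5\eta}s_{ij}.$$
Let $N_i$ be the sum of $i$'s bids on the items contested for her.

**Proposition 3.1.** *Let $\eta\le1/100$. If the market is $\eta$-thick and $N_i\le b_i/2$ for every $i$, then a CE exists and can be computed in polynomial time.*

*Proof.* Take $X$ from Claim 2.1. Every uncontested item $j\in X_i$ has $s_{ij}\le e^{-5\eta}q_j$, and $1-e^{-5\eta}\ge4.5\eta$. Thus
$$\sum_{j\in X_i}s_{ij}\le q(X_i)-4.5\eta\,\bigl(q(X_i)-N_i\bigr)\le(1+\eta)b_i-4.5\eta\left(\tfrac12-\eta\right)b_i\le(1-\eta)b_i.$$
Also $q(X_i)\ge(1-\eta)b_i$. We can therefore choose $\hat p_j\in[s_{ij},q_j]$ for $j\in X_i$ so that $\hat p(X_i)=(1-\eta)b_i$.

Agent $i$ bids at least $\hat p_j$ on each of her own items, and at most $\hat p_j$ on every other item. So $X_i$ maximizes $w_iv_i(S)-\hat p(S)$ over all bundles $S$. In particular, $v_i(S)>v_i(X_i)$ implies $\hat p(S)>\hat p(X_i)$. The prices $p=\hat p/(1-\eta)$ therefore support $X$ at the budgets $b$. ∎

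We next define the distributions for which this condition is likely to hold.

**Definition (Smooth distribution).** Let $\lambda\ge1$ and $\kappa\ge0$. A nonnegative random variable $v$ is *$(\lambda,\kappa)$-smooth* if, for all $x>0$ and $0<g\le1/\lambda$,
$$\Pr[x\le v\le e^gx]\le g\,\Bigl(\lambda\Pr[e^gx<v\le3x]+\kappa\Pr[v\le3x]\Bigr).$$

The first term compares the chance of narrowly passing a threshold with the chance of clearly passing it. The second term allows for the upper end of the distribution. Smoothness is preserved under scaling.

**Theorem 3.2 (Existence).** *Fix any budgets, and let the values be independent and $(\lambda,\kappa)$-smooth, not necessarily identically distributed. Let $0<\delta<1$ and $t=\lceil\log_2(n/\delta)\rceil$, and suppose that*
$$\eta\le\frac1{1000\,t\,(\lambda+\kappa/b_{\min})}.$$
*Then the probability that the market is $\eta$-thick and the algorithm of Proposition 3.1 fails to produce a CE is at most $\delta$.*

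*Proof.* Fix an agent $i$. By Proposition 3.1 and a union bound, it suffices to show that
$$\Pr[\text{the market is $\eta$-thick and }N_i>b_i/2]\le2^{-t}.$$

Set $\rho=12t\eta$ and $g=5\eta+2\rho$. Then
$$g\le29t\eta\le1/\lambda,\qquad e^{5\eta+\rho}\le2,\qquad \frac1{1-6t\eta}\le e^\rho.$$

For each item $j$, define two random variables.

- Let $Y_j=w_iv_{ij}$ if the market is $\eta$-thick and $j$ is contested for $i$. Otherwise let $Y_j=0$.
- Let $Z_j=q_j\bigl(\kappa+\lambda\,\mathbf 1[i\text{ is the unique highest bidder for }j]\bigr)$. If some agent values nothing, let $Z_j=0$.

The prices sum to 1, and agent $i$ pays in full for every item on which she is the unique highest bidder. Hence
$$\sum_jZ_j\le\lambda b_i+\kappa. \tag{1}$$

**Claim 3.3.** *For every set $T$ of $t$ items,*
$$\mathbb E\prod_{j\in T}Y_j\le(4g)^t\;\mathbb E\prod_{j\in T}Z_j.$$

*Proof of Claim 3.3.* Condition on all values except $(v_{ij})_{j\in T}$. This determines the weights $w'$ for $M\setminus T$, if they exist. For $j\in T$ it also determines
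$$s'_j=\max_{l\ne i}w'_lv_{lj}\qquad\text{and}\qquad x_j=e^{-\rho}s'_j.$$
Let $E$ be the event that $w'$ exists and that, for every $j\in T$,
$$0<s'_j\le2\eta b_i\qquad\text{and}\qquad w'_lv_{lj}\le2\eta b_l\ \text{ for all }l\ne i.$$
This event is determined by the conditioning. On $E$, the variables $\beta_j=w'_iv_{ij}$ for $j\in T$ are conditionally independent and $(\lambda,\kappa)$-smooth. Define
$$\tilde Y_j=2s'_j\,\mathbf 1[x_j\le\beta_j\le e^gx_j],$$
$$\tilde Z_j=s'_j\Bigl(\lambda\,\mathbf 1[e^gx_j<\beta_j\le3x_j]+\kappa\,\mathbf 1[\beta_j\le3x_j]\Bigr).$$
Smoothness and conditional independence give
$$\mathbb E\Bigl[\mathbf 1_E\prod_{j\in T}\tilde Y_j\Bigr]\le(2g)^t\,\mathbb E\Bigl[\mathbf 1_E\prod_{j\in T}\tilde Z_j\Bigr]. \tag{2}$$
It remains to compare each side with the actual equilibrium.

*The left side.* Suppose that $\prod_{j\in T}Y_j>0$. The market is then $\eta$-thick, so every agent values at least $1/\eta>t$ items, and $w'$ exists. Lemma 2.2 gives $w\le w'\le e^\rho w\le2w$. Since $0<s_{ij}\le w_iv_{ij}\le\eta b_i$ for $j\in T$, the event $E$ holds. Moreover,
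$$x_j\le s_{ij}\le w_iv_{ij}\le\beta_j\le e^{\rho+5\eta}s'_j=e^gx_j\le2s'_j.$$
Thus $Y_j\le\tilde Y_j$ for every $j\in T$.

*The right side.* Suppose that $E$ holds and $\prod_{j\in T}\tilde Z_j>0$. Then $\beta_j\le3x_j\le6\eta b_i$ for every $j\in T$. Since $w\le w'$, Lemma 2.2 applies with $\theta=6\eta$ and gives $w'\le e^\rho w$. Consequently $q_j\ge e^{-\rho}s'_j\ge s'_j/2$. If in addition $\beta_j>e^gx_j$, then
$$w_iv_{ij}\ge e^{-\rho}\beta_j>s'_j\ge s_{ij},$$
so $i$ is the unique highest bidder for $j$. Thus $\tilde Z_j\le2Z_j$ for every $j\in T$.

Combining these two comparisons with (2) proves the claim. ∎

Let $W$ be the sum of $Y_{j_1}\cdots Y_{j_t}$ over all ordered $t$-tuples of distinct items. Claim 3.3 and (1) give
$$\mathbb E W\le\bigl(4g(\lambda b_i+\kappa)\bigr)^t.$$

Suppose that the market is $\eta$-thick and $N_i>b_i/2$. Then $\sum_jY_j>b_i/2$, and each $Y_j$ is at most $\eta b_i$. Summing over one index at a time gives
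$$W\ge(b_i/2-t\eta b_i)^t\ge(b_i/4)^t.$$
By Markov's inequality, this event has probability at most
$$\bigl(16g(\lambda+\kappa/b_i)\bigr)^t\le(464/1000)^t\le2^{-t}. \qquad∎$$

## 4 Gaussian noise

In this section $v_{ij}=a_{ij}e^{\sigma G_{ij}}$, with arbitrary $a_{ij}\ge0$ and $0<\sigma\le1$. Put
$$A=\sqrt{2\ln(1/b_{\min})},\qquad \eta^*=\frac{\sigma}{16000\,A\,\lceil\log_2(n/\delta)\rceil}.$$
Note that $A>1$, because $b_{\min}\le1/2$.

**Theorem 4.1 (Smoothed existence).** *The probability that the market is $\eta^*$-thick and has no CE is at most $\delta$. The same bound holds for the event that it is $\eta^*$-thick and the polynomial-time algorithm fails.*

*Proof.* By Theorem 3.2, it suffices to show that each value is $(15A/\sigma,\ b_{\min}/\sigma)$-smooth. This is immediate if $a_{ij}=0$.

Otherwise write $x=a_{ij}e^{\sigma z}$ and $h=g/\sigma\le1/(15A)$. We must bound $\Pr[z\le G\le z+h]$. Let $f$ be the standard Gaussian density.

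*Case 1: $z\le A$.* Let $I=(z+h,\ z+h+1/(2A)]$. For $y\in[z,z+h]$ and $y'\in I$, we have $0\le y'-y\le1/A$ and $y'\le2A$. Therefore
$$f(y)/f(y')=e^{(y'-y)(y'+y)/2}\le e^2.$$
It follows that
$$\Pr[z\le G\le z+h]\le2e^2Ah\Pr[G\in I]\le g\,\frac{15A}{\sigma}\Pr[G\in I].$$
The event $G\in I$ implies $e^gx<v_{ij}\le3x$, as required.

*Case 2: $z>A$.* The probability is at most $hf(A)\le g\,b_{\min}/(2\sigma)$, while $\Pr[v_{ij}\le3x]\ge1/2$. ∎

Thickness can be guaranteed by a condition on the adversary's input alone.

**Corollary 4.2.** *Suppose that $\sigma\le1/\sqrt{\ln(nm/\delta)}$ and that every agent has a positive base value. If*
$$a_{ij}\le e^{-4}\eta^*\,b_i\sum_{j'}a_{ij'}\qquad\text{for all }i,j,$$
*then a CE exists with probability at least $1-2\delta$.*

*Proof.* With probability at least $1-\delta$, every $|G_{ij}|$ is at most $2\sqrt{\ln(nm/\delta)}$. All noise factors then lie in $[e^{-2},e^2]$, so $v_{ij}\le\eta^*b_iv_i(M)\le\eta^*u_i$. Apply Theorem 4.1. ∎

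For example, take equal budgets, identical base values, $\delta=1/n$, and the largest $\sigma$ that the corollary allows. Then $m=O(n\log^2n)$ items suffice for a CEEI.

The next result shows that $\eta^*$ cannot be replaced by anything much larger than $\sigma$.

**Proposition 4.3 (Tightness).** *Let all base values be 1 and all budgets be equal. Let $m=kn+r$, with $k\ge1$ and $0<r<n$. If*
$$\sigma\le\frac{1}{5k\sqrt{2\ln(2nm/\delta)}},$$
*then with probability at least $1-\delta$ the market is $(2/k)$-thick and has no CE.*

*Proof.* With this probability, all values lie in $[e^{-1/(5k)},e^{1/(5k)}]$. Thickness follows from $u_i\ge v_i(M)/n$. Since $e^{2/(5k)}<1+1/k$, every agent prefers any $k+1$ items to any $k$ items. In any allocation, some agent has at most $k$ items and another has at least $k+1$. The first prefers the second's bundle and has the same budget, so the allocation is not part of a CE. ∎

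## 5 Uniform values

In this section the values are independent and uniform on $[0,1]$. The letter $C$ denotes a sufficiently large absolute constant. "With high probability" means with probability tending to 1 as $n\to\infty$.

**Theorem 5.1 (Many items).** *For any budgets, if $m\ge12000\lceil\log_2(n/\delta)\rceil/b_{\min}^2$, then a CE exists with probability at least $1-2\delta$.*

*Proof.* The uniform distribution is $(1,2)$-smooth. Indeed, for $x\le1$ and $g\le1$ we have $x(e^g-1)\le2g\Pr[v\le3x]$, and the case $x>1$ is immediate.

By Hoeffding's inequality, with probability at least $1-ne^{-m/8}\ge1-\delta$, every agent has $v_i(M)\ge m/4$. The market is then $4/(mb_{\min})$-thick. Apply Theorem 3.2, using $\lambda+\kappa/b_{\min}\le3/b_{\min}$. ∎

For the rest of the section, we drop the normalization of the budgets and assume that
$$m=kn+r,\qquad n/4\le r\le3n/4,\qquad 1\le k\le\frac{n}{C\ln^3n}. \tag{3}$$

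### Equal budgets

**Theorem 5.2 (No CEEI).** *Under (3), with high probability no CE exists for equal budgets.*

*Proof.* For $d\in\{1,\dots,k\}$, put $\alpha_d=d/(100k)$. Say that an agent *$d$-likes* an item if she values it at least $1-\alpha_d$. Note that $\alpha_dr\ge16\ln n$.

The following two properties hold with high probability.

1. Every item is valued at most $1/100$ by at most $n/50$ agents.
2. For every $d$ and every set $J$ of at least $r$ items, fewer than $s_d=\lceil32\ln m/\alpha_d\rceil$ agents $d$-like fewer than $\alpha_d|J|/2$ items of $J$.

The first follows from a Chernoff bound. For the second, fix $d$ and $z=|J|$. A Chernoff bound and a union bound give failure probability at most
$$m^z\,n^{s_d}\,e^{-s_d\alpha_dz/8}\le m^{-z}.$$
Now sum over $d$ and over $z\ge r$.

Assume both properties, and suppose that $(X,p)$ is a CE with all budgets equal to 1. Order the items so that $p_1\le\dots\le p_m$.

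The $r$ largest bundles contain at least $(k+1)r$ items. Otherwise the smallest of them, and hence every other bundle, would have at most $k$ items, and the total would be less than $m$. So the cheapest $(k+1)r$ items cost at most $r$. Splitting them into consecutive blocks of size $r$ gives
$$p_1+p_{r+1}+\dots+p_{kr+1}\le1. \tag{4}$$

Call an agent *$d$-good* if, for every integer $l\ge0$ with $2^l\le k$, she $d$-likes at least $2^{l+1}$ of the first $2^lr$ items. By property 2, the number of agents who are not $d$-good is at most
$$(1+\log_2k)s_d=O(k\ln^2n/d).$$

A $d$-good agent has $k$ distinct $d$-liked items, other than item 1, such that the $j$th of them has index at most $jr$. By (4), she can afford these together with item 1. Hence every $d$-good agent $i$ satisfies
$$v_i(X_i)\ge k-d/100+v_{i1}.$$

No item is worth more than 1. So for $d\ge1$, an agent with at most $k-d$ items is not $d$-good. An agent with at most $k$ items either is not 1-good or has $v_{i1}\le1/100$. Therefore
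$$n-r=\sum_i\bigl(k+1-|X_i|\bigr)\le\sum_{d=0}^k\#\{i:|X_i|\le k-d\}\le\frac n{50}+O(k\ln^3n)<\frac n4.$$
This contradicts (3). ∎

### Almost equal budgets

**Theorem 5.3 (Perturbation restores existence).** *Assume (3) and $k\ge C\ln n$. With high probability the following holds for every $\varepsilon>0$: there is a nonempty open set of budget profiles in $[1,1+\varepsilon]^n$ for which a CE exists.*

*Proof.* Split the agents into a set $P$ of $h=n-r$ agents and a set $Q$ of $r$ agents. Give $k$ items to each agent in $P$ so as to maximize their total value. Then give $k+1$ of the remaining items to each agent in $Q$, again maximizing total value. Call the resulting allocation $X$.

**Claim 5.4.** *With high probability, there are a number $\Delta>0$ and premiums $y_j$, positive on the items allocated to $P$ and zero elsewhere, such that every $i\in P$ satisfies:*

- *$y(X_i)=\Delta$ and $v_i(X_i)>k-1$;*
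- *$X_i$ maximizes $v_i(S)-y(S)$ among all sets $S$ of size $k$.*

*Proof of Claim 5.4.* The assignment linear program for $P$ almost surely has a unique optimum, which is integral. Strict complementary slackness gives numbers $c_i$ with the following property. If we call $\beta_{ij}=v_{ij}-c_i$ a bid, then every assigned item has a positive highest bid, made by its owner, and no unassigned item has a positive bid.

Define $\tau$ by $(m/h)(1-\tau^h)=k$, and put $D=1-\tau$. By (3), $\tau^h\in[1/4,7/8]$. Hence $D=\Theta(1/n)$ and $mD=\Theta(k)$. Fix a small constant $\zeta>0$, and take $C$ large in terms of $\zeta$. The constants hidden below do not depend on $\zeta$.

We first locate the $c_i$. Let $R_i(x)$ be the set of items on which $i$ has the highest value in $P$ and that value is at least $x$. Its expected size is $(m/h)(1-x^h)$, which equals $k\mp\Omega(\zeta k)$ at $x=\tau\pm\zeta D$. By Chernoff bounds, with high probability every $i\in P$ has
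$$|R_i(\tau+\zeta D)|<k<|R_i(\tau-\zeta D)|.$$
An agent with the largest $c_i$ receives only items of $R_i(c_i)$. An agent with the smallest $c_i$ receives all of $R_i(x)$ for every $x>c_i$. Consequently $|c_i-\tau|\le\zeta D$ for all $i\in P$. In particular, $v_i(X_i)\ge k(1-2D)>k-1$.

The sets $X_i$ and $R_i(\tau)$ can differ only on items satisfying
$$|v_{ij}-\tau|\le\zeta D\qquad\text{or}\qquad \Bigl|v_{ij}-\max_{l\in P\setminus\{i\}}v_{lj}\Bigr|\le2\zeta D.$$
Each item satisfies one of these with probability at most $6\zeta D$. So with high probability there are $O(\zeta k)$ such items for every $i$.

Let $\beta'_{ij}=\max\{0,\max_{l\in P\setminus\{i\}}\beta_{lj}\}$. All bids are at most $2D$. Thus $\sum_{j\in X_i}\beta_{ij}$ and $\sum_{j\in X_i}\beta'_{ij}$ are within $O(\zeta kD)$ of, respectively,
$$F_i=\sum_{j\in R_i(\tau)}(v_{ij}-\tau)\qquad\text{and}\qquad F'_i=\sum_{j\in R_i(\tau)}\Bigl(\max_{l\in P\setminus\{i\}}v_{lj}-\tau\Bigr)_+.$$

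Each of $F_i$ and $F'_i$ is a sum of $m$ independent terms in $[0,D]$. Their means are at most $kD$ and do not depend on $i$. With high probability, all these sums are within $\zeta kD$ of their means.

Every item contributes a nonnegative amount to $F_i-F'_i$. An item with $v_{ij}\ge\tau+D/2$ and all other values in $P$ below $\tau$ contributes at least $D/2$. Hence
$$\mathbb E[F_i-F'_i]\ge m\tau^{h-1}D^2/4=\Omega(kD).$$
For small $\zeta$, the midpoint $\Delta$ of the two means therefore satisfies
$$\sum_{j\in X_i}\beta'_{ij}<\Delta<\sum_{j\in X_i}\beta_{ij}\qquad\text{for every }i\in P.$$

On $X_i$, let $y_j$ be the convex combination of $\beta'_{ij}$ and $\beta_{ij}$, with coefficients common to all $j\in X_i$, that gives $y(X_i)=\Delta$. These premiums are positive. Agent $i$ bids at least $y_j$ on her own items and at most $y_j$ on all others. This proves the maximization property. ∎

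**Claim 5.5.** *With high probability, $v_i(X_i)>k$ for every $i\in Q$.*

*Proof of Claim 5.5.* The $r(k+1)$ remaining items are determined by the values of $P$, so the values of $Q$ on them are still independent and uniform. Duality gives numbers $c_i$ for $i\in Q$ and $y'_j\ge0$ for these items such that $v_{ij}\le c_i+y'_j$, with equality when $j\in X_i$.

Put $\alpha=10\ln m/r$, and say that an agent *likes* an item if she values it at least $1-\alpha$. With high probability, every remaining item is liked by some agent in $Q$, and the following holds.

> If $a_1\ge1$ agents of $Q$ like none of a set of $a_2(k+1)$ remaining items, where $a_2\ge1$, then $r-a_1-a_2\ge\min(a_1,a_2)/2$.

To see this, consider a violating pair of sets, and let $\mu=\min(a_1,a_2)$. Then $\max(a_1,a_2)>r-1.5\mu$, and hence $\max(a_1,a_2)>0.4r$. Specifying one set and the complement of the other shows that there are at most $2m^{2.5\mu(k+1)}$ candidate pairs. Each is a violation with probability at most
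$$e^{-0.4\alpha r\mu(k+1)}=m^{-4\mu(k+1)}.$$
Summing over $\mu$ proves the assertion.

If agent $l$ likes an item of $X_i$, duality gives $c_i\le c_l+\alpha$. Let $a_1$ count the $c_i$ that are at most $z$, and let $a_2$ count those above $z+\alpha$. By the assertion, the interval $(z,z+\alpha]$ contains at least $\min(a_1,a_2)/2$ of the $c_i$.

Now increase $z$ from $\min_i c_i$ in steps of $\alpha$. At each step, either the number of $c_i$ at most $z$ grows by a factor of at least $3/2$, or the number above $z$ shrinks by such a factor. Hence $\max_i c_i-\min_i c_i=O(\alpha\ln n)$.

Finally, let $j\in X_i$, and choose an agent $l$ who likes $j$. Then
$$v_{ij}\ge v_{lj}+c_i-c_l\ge1-O(\ln^2n/n).$$
By (3), this exceeds $k/(k+1)$. ∎

We may assume that $\varepsilon<1/k$. Set a base price $p_0=(1+\varepsilon/3)/(k+1)$, so that $kp_0<1<(k+1)p_0$. Define
$$p_j=\begin{cases}p_0+(1-kp_0)\,y_j/\Delta&\text{if $j$ is allocated to }P,\\ p_0+\varepsilon' y'_j&\text{if $j$ is allocated to }Q.\end{cases}$$
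Choose $\varepsilon'>0$ so small that, for every $i\in Q$, the amount $\varepsilon'y'(X_i)$ is less than $\varepsilon/3$, less than $p_0$, and less than $p_j-p_0$ for every item $j$ allocated to $P$.

Give each agent the budget $p(X_i)$. This equals 1 on $P$ and lies in $[1,1+2\varepsilon/3]$ on $Q$. We check that no agent deviates.

- **An agent in $P$** cannot afford $k+1$ items. Any affordable $k$-set $S$ has $y(S)\le\Delta$, so it is no better than $X_i$ by Claim 5.4. Smaller sets are worth at most $k-1$.
- **An agent in $Q$** cannot afford $k+2$ items. Any affordable $(k+1)$-set $S$ contains no item allocated to $P$ and has $y'(S)\le y'(X_i)$. Hence $v_i(S)\le(k+1)c_i+y'(S)\le v_i(X_i)$. Smaller sets are worse by Claim 5.5.

Thus $(X,p)$ is a CE. Every strictly better bundle costs strictly more than the agent's budget, so $(X,p)$ remains a CE under all sufficiently small increases of the budgets. This gives the open set. ∎

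## 6 Summary

For additive preferences, noise in the values of roughly the relative size of one item guarantees an exact competitive equilibrium with high probability. This holds for any number of agents and for the given entitlements. With uniform values, equal incomes require about $n^2$ items, while carefully chosen tiny budget perturbations already work with order $n\log n$ items in the range we consider.

Our results concern random or perturbed values, and give no worst-case guarantee. Theorem 5.3 provides an open set of almost equal budgets, and we do not know whether almost all such budgets work. It also remains to close the logarithmic gaps, and to extend Theorem 3.2 beyond additive preferences. That extension would need a replacement for Lemma 2.2.
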